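# Identifying Rational Expectations Models from Time-Varying VARs: Estimation, Testing and Policy Counterfactuals

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-varying vector autoregressions (VARs) are used to ask whether policy or private behaviour has changed. Their structural interpretation usually rests on recursive or long-run restrictions, and their counterfactuals are exposed to the Lucas critique. This paper shows that the time variation itself can resolve both problems. We consider a linear rational expectations model with unrestricted lead, contemporaneous and lag matrices, in which every equation drifts and parameter innovations are uncorrelated across groups of equations. We prove that the local covariance of the changes in the VAR coefficients generically identifies the model at each date, up to transformations that leave policy counterfactuals unchanged. No stable equation, instrument, heteroskedasticity or non-Gaussianity is required. We then give an estimator based on blockwise least squares and show that its rate, $T^{-1/8}$, is minimax optimal. We also construct confidence sets that are valid whether or not the model is identified. They yield tests of the identifying assumption and of recursive and long-run restrictions.

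**Keywords**: Identification; Lucas Critique; Parameter Drift; Time-Varying Impulse Response

**JEL Classification**: C14, C32, E52

## 1 Introduction

Time-varying VARs are a standard device for studying changes in the transmission of policy (Cogley and Sargent, 2005; Primiceri, 2005). Yan, Gao and Peng (2021) develop a nonparametric theory for them and apply it to the debate on whether the U.S. inflation of the 1970s reflected bad policy or bad luck.

Two obstacles separate that theory from that question. First, its impulse responses require recursive or long-run restrictions, which are exactly identifying and hence untestable. Second, when agents look forward, a change in the policy rule moves every equation of the VAR (Lucas, 1976). Unstable coefficients then do not reveal which part of the economy has changed, and replacing one VAR equation does not simulate a change of policy (Benati and Surico, 2009). Writing expectations into the model does not help by itself. With constant parameters, forward dependence is unidentified without further restrictions (Sargent, 1976; Al-Sadoon and Zwiernik, 2019).

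Instability has been used for identification before. Beyer and Farmer (2003), Magnusson and Mavroeidis (2014) and Bacchiocchi and Kitagawa (2024) exploit parameters that stay constant while others change. Another literature identifies shocks, but not expectations terms, from heteroskedasticity or non-Gaussianity (Rigobon, 2003; Lanne, Meitz and Saikkonen, 2017; Lewis, 2021). McKay and Wolf (2023) obtain Lucas-robust counterfactuals from responses to policy news shocks, which must be identified by other means. Amir-Ahmadi, Mlikota and Stevanović (2025) derive time-varying reduced forms from structural models, and question whether the variation can be given a structural reading.

We let every parameter move, and ask only that instantaneous changes in different groups of equations be uncorrelated. The groups may be single equations, or simply the policy rule and the private sector. This is a weak form of the autonomy of Haavelmo (1944). Independent drift across equations is already a common prior in structural-form VARs (Chan, 2023), and a related principle is used in causal discovery (Huang et al., 2020). A change in one equation moves all the VAR coefficients, in a pattern set by the impact and lead matrices. We show that uncorrelated changes allow these patterns to be separated. To our knowledge, unrestricted expectations models have not been identified in this way before.

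The paper makes three contributions.

1. We characterize the identified set globally, under an order condition and a rank condition that hold generically when there are no more leads than lags. Structural impulse responses and Lucas-robust counterfactuals are then identified at each date.
2. We estimate these objects from one realization, and show that the rate for the structural model is optimal.
3. We give identification-robust confidence sets and specification tests.

Two tools come from elsewhere. The unmixing step is related to independent vector analysis (Anderson et al., 2014; Lahat and Jutten, 2019) and to block diagonalization through commuting matrices (Maehara and Murota, 2011). The estimator adapts pre-averaging (Jacod et al., 2009), and its rate is the one familiar for spot volatility under noise (Munk and Schmidt-Hieber, 2010).

Section 2 presents the model and the identification results. Section 3 treats estimation and testing, and Section 4 concludes. Appendix A proves the main results, and Appendix B contains the preliminary lemmas.

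Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $e_i$ is a coordinate vector, and $v(X)=\mathrm{vec}(X^\top)$ stacks the rows of $X$. The constants $C<\infty$ and $\varrho<1$ may change between appearances. For a matrix power series $D(\lambda)=\sum_jD_j\lambda^j$ and a square matrix $\Phi$, write
$$D\langle\Phi\rangle=\sum_jD_j\otimes(\Phi^\top)^j .$$
The map $D\mapsto D\langle\Phi\rangle$ preserves products, and $v(\sum_jD_jX\Phi^j)=D\langle\Phi\rangle v(X)$.

## 2 The Time-Varying Structural Model

Let $x_t\in\mathbb R^d$ with $d\ge2$. Put $z_t=(1,x_t^\top,\dots,x_{t-p+1}^\top)^\top$, $k=dp+1$ and $\tau_t=t/T$, where $p\ge1$. The model is
$$\sum_{l=0}^q\Gamma_l(\tau_t)E_tx_{t+l}=\Theta(\tau_t)z_{t-1}+\epsilon_t. \tag{2.1}$$
No entry of $\Gamma_l$ or $\Theta$ is restricted. The case $q=0$ is a structural VAR.

Define $J$ and $S$ by $x_t=Jz_t$ and $z_t=Sz_{t-1}+J^\top x_t$. For a $d\times k$ matrix $A$, put $\Phi=S+J^\top A$ and $\Psi_j=J\Phi^jJ^\top$. Deleting the first row and column of $\Phi$ gives the companion matrix $\Phi^\circ$. We call $A$ *stable* if $\Phi^\circ$ has spectral radius below one.

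First hold the parameters fixed, and suppose that a stable $A$ solves
$$\sum_{l=0}^q\Gamma_lJ\Phi^{l+1}=\Theta. \tag{2.2}$$
Define the *forward polynomial*
$$B(\lambda)=\sum_{j=0}^qB_j\lambda^j,\qquad B_j=\sum_{l=j}^q\Gamma_l\Psi_{l-j}. \tag{2.3}$$
For any process $x_t$, let $\xi_t=x_t-Az_{t-1}$. Then $x_{t+l}=J\Phi^{l+1}z_{t-1}+\sum_{j\le l}\Psi_{l-j}\xi_{t+j}$, so the model is equivalent to
$$\sum_{j=0}^qB_jE_t\xi_{t+j}=\epsilon_t. \tag{2.4}$$
Suppose that $B(\lambda)$ is invertible for $|\lambda|\le1$, which is the usual determinacy condition (Onatski, 2006). The only solution bounded in $L^1$ is then
$$x_t=Az_{t-1}+\omega\epsilon_t,\qquad\omega=B_0^{-1},\qquad\Omega=\omega\omega^\top .$$

Given $A$, equations (2.2) and (2.3) map $B$ one-to-one onto $(\Gamma_0,\dots,\Gamma_q,\Theta)$, row by row. We therefore describe a model by the pair $(A,B)$. The identification problem is now visible: with constant parameters, every determinate $B$ with $B_0\Omega B_0^\top=I$ has the same reduced form.

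Fix a compact set $\mathcal K$ of stable matrices and a constant $L$. Let $\mathcal B$ be the compact set of real matrix polynomials of degree at most $q$ with $\|B_j\|\le L$ and $\|B(\lambda)^{-1}\|\le L$ for $|\lambda|\le1$.

**Assumption 1.** The processes $A(u)\in\mathcal K$ and $B(\cdot;u)\in\mathcal B$, $u\ge0$, are continuous and adapted to a filtration $(\mathcal G_u)$.

1. We have $d\,v(A)=\mu\,du+\sigma\,dW$, where $W$ is a $(\mathcal G_u)$-Brownian motion and $\|\mu\|,\|\sigma\|\le L$.
2. For $u<u'$,
$$E\Big[\|\sigma(u')-\sigma(u)\|^8+\max_j\|B_j(u')-B_j(u)\|^8\,\Big|\,\mathcal G_u\Big]\le L(u'-u)^4 .$$

**Assumption 2.** The $\epsilon_t$ are i.i.d. and independent of $\mathcal G_\infty$, with mean zero, identity covariance and $E\|\epsilon_t\|^8\le L$. The initial value $z_0$ is nonrandom and $\|z_0\|\le L$.

Assumption 1 describes random-walk-type drift. We write $\Sigma(u)=\sigma(u)\sigma(u)^\top$ for the spot covariance of the VAR coefficients.

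Agents who regard current parameters as permanent generate a VAR with coefficients $A(\tau_t)$ and $\omega(\tau_t)$. The next proposition shows that agents who anticipate the drift can generate almost the same VAR.

**Proposition 2.1.** *Let Assumptions 1 and 2 hold, and let $E_t$ condition on $\mathcal G_{\tau_t}$ and $(\epsilon_s)_{s\le t}$. For large $T$, model (2.1) has a solution*
$$x_t=A_tz_{t-1}+\omega_t\epsilon_t,\qquad\|A_t-A(\tau_t)\|+\|\omega_t-\omega(\tau_t)\|\le C/T, \tag{2.5}$$
*in which $A_t$ and $\omega_t$ are $\mathcal G_{\tau_t}$-measurable.*

From now on the data obey (2.5), which covers both kinds of agent. Section 3 shows that $A(\tau)$, $\Omega(\tau)$ and $\Sigma(\tau)$ can be estimated consistently from one realization. We first ask what these three matrices determine, and suppress the date $\tau$.

### 2.1 Identification

Partition the equations into $G\ge2$ groups of sizes $d_1,\dots,d_G$. Let $\Pi_g$ be the diagonal matrix selecting group $g$, and put
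$$\bar\Pi_g=\Pi_g\otimes I_k,\qquad\mathrm{off}(M)=\sum_{g\ne h}\bar\Pi_gM\bar\Pi_h .$$
"Block diagonal" always refers to this partition.

If the structural parameters are continuous semimartingales, Itô's formula applied to (2.2) gives
$$\sum_jB_j\,dA\,\Phi^j=d\Theta-\sum_ld\Gamma_l\,J\Phi^{l+1}+\text{terms of finite variation}. \tag{2.6}$$
Row $i$ of the martingale part on the right involves only the parameter changes of equation $i$. The spot covariance of the stacked rows on the left is
$$R=B\langle\Phi\rangle\,\Sigma\,B\langle\Phi\rangle^\top .$$

**Assumption 3 (autonomy).** $\mathrm{off}(R)=0$.

By (2.6), this holds whenever parameters in different groups have zero quadratic covariation. Parameters within a group may be arbitrarily correlated. One group may also adapt gradually to changes in another, since finite-variation terms are unrestricted.

**Assumption 4.**

1. (Order.) The matrices $I,\Phi,\dots,\Phi^{qd}$ are linearly independent.
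2. (Rank.) If $P$ is a $d\times d$ array of $k\times k$ blocks, each a real polynomial in $\Phi^\top$, and $PR=RP^\top$, then $P$ is a linear combination of $\bar\Pi_1,\dots,\bar\Pi_G$.

The rank condition concerns a finite system of linear equations. Both parts hold generically.

**Proposition 2.2.** *Let $q\le p$, and let $\Phi$ have distinct eigenvalues, as it does for almost every stable $A$. Write the $g$th diagonal block of $R$ as $F_gF_g^\top$, where $F_g$ is $kd_g\times r_g$ and $r_g\ge d_g+1$. Then Assumption 4 holds for Lebesgue-almost every $(F_1,\dots,F_G)$.*

Thus the drift may have low rank. For single equations, two sources of drift in each are enough.

A candidate $\tilde B$ reproduces the reduced form and satisfies autonomy exactly when the following discrepancy vanishes:
$$\mathcal E(\tilde B;A,\Omega,\Sigma)=\big\|\mathrm{off}\big(\tilde B\langle\Phi\rangle\Sigma\tilde B\langle\Phi\rangle^\top\big)\big\|+\|\tilde B_0\Omega\tilde B_0^\top-I\|.$$
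We measure its distance from the truth by
$$\mathrm{dist}(\tilde B,B)=\min_\pi\sum_{g}\sum_{h\ne\pi(g)}\max_{|\lambda|\le1}\big\|\Pi_g\tilde B(\lambda)B(\lambda)^{-1}\Pi_h\big\|+\|\tilde B_0\Omega\tilde B_0^\top-I\|,$$
where $\pi$ runs over permutations of the groups. The main theorem follows.

**Theorem 2.1.** *Let $(A,B)\in\mathcal K\times\mathcal B$ satisfy Assumptions 3 and 4.*

1. *A candidate $\tilde B\in\mathcal B$ has $\mathcal E(\tilde B;A,\Omega,\Sigma)=0$ if and only if, after relabelling groups of equal size,*
$$\tilde B(\lambda)=D(\lambda)B(\lambda)\quad\text{with $D(\lambda)$ block diagonal and $D(0)$ orthogonal.}$$
2. *There is a finite $C$ such that $\mathrm{dist}(\tilde B,B)\le C\,\mathcal E(\tilde B;A,\Omega,\Sigma)$ for all $\tilde B\in\mathcal B$.*

*Call a compact set of pairs $(A,R)$ "regular" if, throughout it, $\Phi$ has distinct eigenvalues and Assumptions 3 and 4 hold. On a regular set, $C$ can be chosen uniformly.*

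Since $L$ is arbitrary, part 1 compares the truth with every determinate model that has at most $q$ leads. Some limit on $q$ is necessary. If $q$ is at least the degree of the minimal polynomial of $\Phi$, multiples of that polynomial can be added to $B$ without changing $B\langle\Phi\rangle$.

The theorem is algebraic, so it also applies to smoother drift. Suppose the $r$th derivatives of the parameters are Itô processes with zero covariation across groups. Differentiating (2.2) $r$ times gives (2.6) for these derivatives, and we take $\Sigma$ to be the spot covariance of $A^{(r)}$. For $r\ge2$, the paths are twice continuously differentiable, as in Yan, Gao and Peng (2021).

### 2.2 On Impulse Responses and Counterfactuals

The factor $D$ replaces the equations of a group by combinations of those equations and their own expected future values. The next result shows that this has no economic consequence.

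**Corollary 2.1.** *Under the conditions of Theorem 2.1, the following are identified up to the labels of the groups.*

1. *The contribution of each group to forecast error variances and to $\Sigma$. For a group consisting of equation $i$ alone, the impulse responses $\Psi_j\omega e_i$, $j\ge0$, are identified up to sign.*
2. *For each group, the set of all adapted $L^1$-bounded processes satisfying its equations with parameters held fixed, up to an orthogonal rotation of that group's shocks.*
3. *The matrices $\Gamma_0,\dots,\Gamma_q,\Theta$, up to the signs of their rows, if all groups are single equations and we consider only models in which the entries of each row of $B(\lambda)$ have no common complex zero.*

Part 2 answers the Lucas critique. Replace the policy group by any other rule, linear or not. The bounded equilibria are the processes that satisfy the new rule and the remaining equations, so they are identified. One may also combine the policy rule of one date with the private sector of another, which is the experiment at issue in the debate on the 1970s.

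For structural VARs there is an exact condition, shock by shock. It parallels the condition of distinct relative variances in identification through heteroskedasticity.

**Proposition 2.3.** *Let $q=0$, let each group be a single equation, and let $R=\mathrm{diag}(R_1,\dots,R_d)$. The column $\omega e_i$ is identified up to sign and position if and only if $R_i\ne R_j$ for every $j\ne i$.*

## 3 Estimation and Testing

### 3.1 Estimation

Fix $\tau\in(0,1)$ and put $m=\lfloor\sqrt T\rfloor$. Choose an integer $n\to\infty$ with $n\le T^{1/4}$, and let $w=n/\sqrt T$. Take the $2n$ consecutive blocks of $m$ observations that follow date $\lceil\tau T\rceil$.

In block $j$, regress $x_t$ on $z_{t-1}$ by least squares. Let $\hat A_j$ be the coefficient, $\hat\Omega_j$ the average outer product of the residuals, and $\hat H_j=m^{-1}\sum z_{t-1}z_{t-1}^\top$. Let $\hat A$, $\hat\Omega$ and $\hat H$ be their averages over the blocks, and put $\hat\Phi=S+J^\top\hat A$. Define
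$$y_\ell=\sqrt{T/m}\;v(\hat A_{2\ell}-\hat A_{2\ell-1}),\qquad\hat V=\frac3{2n}\sum_{\ell=1}^ny_\ell y_\ell^\top,\qquad\hat\Sigma=\hat V-3\,\hat\Omega\otimes\hat H^{-1}.$$
The last term removes the sampling variance of the block estimates. Finally, let $\hat B$ minimize $\mathcal E(\cdot\,;\hat A,\hat\Omega,\hat\Sigma)$ over $\mathcal B$.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold, and put $\delta_T=n^{-1/2}+w^{1/2}$. At date $\tau$:*

1. *$\|\hat A-A\|+\|\hat\Omega-\Omega\|=O_P(w^{1/2})$ and $\|\hat\Sigma-\Sigma\|=O_P(\delta_T)$.*

*If Assumptions 3 and 4 also hold almost surely, then:*

2. *$\mathrm{dist}(\hat B,B)=O_P(\delta_T)$.*
3. *Replace one group by given linear equations. Suppose the resulting model has a stable, determinate solution with reduced form $(A^*,\Omega^*)$. Then, with probability tending to one, the same replacement in the estimated model has a stable solution whose reduced form is $(A^*,\Omega^*)+O_P(\delta_T)$.*

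*Part 1 is uniform over models with the same constants. So is part 2, on the event that $(A,R)$ lies in a given regular set.*

The choice $n=\lfloor T^{1/4}\rfloor$ gives $\delta_T\asymp T^{-1/8}$. Impulse responses to a single equation's shock inherit this rate at each fixed horizon.

### 3.2 Confidence Sets and Tests

We invert a Wald statistic, in the manner of Stock and Wright (2000). For a candidate $\tilde B$, let $f(\tilde B)$ list the entries $(a,b)$, $a<b$, of $\tilde B\langle\hat\Phi\rangle\hat\Sigma\tilde B\langle\hat\Phi\rangle^\top$ that lie outside the diagonal blocks. There are $\nu=k^2\sum_{g<h}d_gd_h$ of them. With $M=\tilde B\langle\hat\Phi\rangle\hat V\tilde B\langle\hat\Phi\rangle^\top$, put
$$\Lambda_{ab,a'b'}=M_{aa'}M_{bb'}+M_{ab'}M_{ba'},\qquad Q(\tilde B)=n\,f(\tilde B)^\top\Lambda^{-1}f(\tilde B),$$
setting $Q=\infty$ if $\Lambda$ is singular. The confidence set is
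$$\mathcal S=\Big\{(\tilde A,\tilde B)\in\mathcal K\times\mathcal B:\ Q(\tilde B)\le\chi^2_{\nu,1-\alpha},\ \ \|\tilde A-\hat A\|+\|\tilde B_0\hat\Omega\tilde B_0^\top-I\|\le n^{-1/2}\Big\}.$$

**Theorem 3.2.** *Let Assumptions 1 and 2 hold, and let $n=o(T^{1/4})$.*

1. *Under Assumption 3, $\Pr\{(A,B)\in\mathcal S\}\to1-\alpha$. Assumption 4 is not needed.*
2. *Under Assumptions 3 and 4, $\sup_{(\tilde A,\tilde B)\in\mathcal S}\mathrm{dist}(\tilde B,B)=O_P(n^{-1/2})$.*
3. *Let $\mathcal M\subset\mathcal K\times\mathcal B$ be closed, and reject when $\mathcal S\cap\mathcal M$ is empty. If $(A,B)\in\mathcal M$ and Assumption 3 holds, the asymptotic level is at most $\alpha$. If no $(A,\tilde B)\in\mathcal M$ has $\mathcal E(\tilde B;A,\Omega,\Sigma)=0$, the power tends to one.*

Projecting $\mathcal S$ gives confidence sets for impulse responses and counterfactuals. Taking $\mathcal M=\mathcal K\times\mathcal B$ tests autonomy. Other choices test, jointly with autonomy, a recursive ordering, a long-run restriction or the absence of expectations terms.

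### 3.3 Optimality of the Rate

**Theorem 3.3.** *Let $q\le p$. There are $\mathcal K$, $L$, a regular set $\mathcal N$ and $c>0$ such that, for large $T$,*
$$\inf_{\hat B}\ \sup\ \Pr\big\{\mathrm{dist}(\hat B,B)\ge cT^{-1/8},\ (A,R)\in\mathcal N\big\}\ge1/3 .$$
*The infimum is over all estimators, and the supremum is over models satisfying Assumptions 1–3 and (2.5). The bound holds even if it is known that the shocks are Gaussian, $\Omega\equiv I$, and there are no expectations terms.*

## 4 Conclusions and Discussion

Uncorrelated parameter drift generically identifies a linear rational expectations model with no exclusion restrictions. A time-varying VAR can therefore attribute its instability to groups of structural equations and evaluate changes of policy rule.

The results have limits. Autonomy excludes a randomly drifting deep parameter shared by two groups; such equations must be grouped together. Naming a group "monetary policy" requires outside information. The model has as many shocks as observed variables and excludes indeterminacy. Finally, the optimal rate is slow, and we provide no simulation or empirical evidence. Faster rates should be possible when the $\Gamma_l$ are constant and dates can be pooled, but we have not proved this.

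## Appendix A: Proofs of the Main Results

**Proof of Proposition 2.1.** Consider the Banach space of sequences $X=(X_t)_{t\ge1}$ of $\mathcal G_{\tau_t}$-measurable $d\times k$ matrices, with norm $\sup_t\operatorname{ess\,sup}\|X_t\|$. Put $A_t=A(\tau_t)+X_t$ and $\Phi_t=S+J^\top A_t$. Define
$$M_t=\sum_l\Gamma_l(\tau_t)J\,E_t[\Phi_{t+l}\cdots\Phi_{t+1}],\qquad\mathsf F_t(X)=M_t\Phi_t-\Theta(\tau_t).$$
Under the recursion in (2.5), the left side of (2.1) equals $M_tz_t$. Hence (2.1) holds if $\mathsf F(X)=0$ and $\omega_t=(M_tJ^\top)^{-1}$.

The map $\mathsf F$ is polynomial with bounded coefficients. Its derivative is therefore Lipschitz on the unit ball, uniformly in $T$. Increments of $A(\cdot)$ over a fixed number of dates have conditional first and second moments $O(1/T)$. By (2.2) and (2.3), it follows that $\|\mathsf F(0)\|\le C/T$ and
$$(\mathsf F'(0)X)_t=\sum_jB_j(\tau_t)E_t[X_{t+j}]\Phi(\tau_t)^j+O(T^{-1/2}\|X\|).$$

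Write $B(\lambda)^{-1}=\sum_j\Xi_j\lambda^j$, and define
$$(\mathsf NX)_t=\sum_{j\le j_1}\Xi_j(\tau_t)E_t[X_{t+j}]\Phi(\tau_t)^j .$$
Lemma B.1 gives $\|\mathsf N\|\le C$. In the product $\mathsf F'(0)\mathsf N$, replace all future values of $\Xi_j$ and $\Phi$ by their values at $\tau_t$. By Assumption 1 this costs at most $C(j_1)T^{-1/2}$. Since $BB^{-1}=I$, we obtain
$$\|\mathsf F'(0)\mathsf N-I\|\le C\varrho^{j_1}+C(j_1)T^{-1/2}.$$
For a large fixed $j_1$ and all large $T$, this is at most $1/4$.

The map $Y\mapsto Y-\mathsf F(\mathsf NY)$ is then a $1/2$-contraction on a small fixed ball, and it moves the origin by $O(1/T)$. Its fixed point gives $X=\mathsf NY=O(1/T)$ with $\mathsf F(X)=0$. Finally, $M_tJ^\top=B_0(\tau_t)+O(1/T)$, which gives the bound on $\omega_t$. ∎

**Proof of Proposition 2.2.** The minimal polynomial of $\Phi$ has degree $k=dp+1>qd$, so the order condition holds.

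In a fixed real basis, the linear map $P\mapsto PR-RP^\top$ has entries that are polynomials in the $F_g$. Its kernel always contains the $\bar\Pi_g$. It suffices to find one complex choice of the $F_g$ for which the complexified kernel has dimension $G$. A suitable minor is then a nonzero polynomial, and it is nonzero at almost every real point.

Diagonalize $\Phi^\top$ over $\mathbb C$, and index its eigenvalues by $a=0,\dots,k-1$. Grouping coordinates by eigenvalue turns $P$ into a list of $d\times d$ matrices $P_a$. The equation becomes
$$P_aR_{ab}=R_{ab}P_b^\top,\qquad R_{ab}=\mathrm{diag}_g(F_{g,a}F_{g,b}^\top),$$
where the $d_g\times r_g$ complex matrices $F_{g,a}$ can be chosen freely.

Take $F_{g,a}=[I_{d_g},u_{g,a},0]$. Here $u_{g,a}$ is the group-$g$ subvector of $e_a\in\mathbb R^d$ if $1\le a\le d$, and is zero otherwise. This is possible because $k-1\ge d$.

Then $R_{0b}=I$ for every $b$, so all the $P_a$ equal one symmetric matrix $P_0$. If $a,b\in\{1,\dots,d\}$ belong to the same group, then $R_{ab}=I+e_ae_b^\top$, so $P_0$ commutes with $e_ae_b^\top$. The cases $a=b$ make $P_0$ diagonal. The remaining cases make its diagonal constant within each group. The kernel thus has dimension $G$. ∎

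**Proof of Theorem 2.1.** We begin with part 2. Put
$$D(\lambda)=\tilde B(\lambda)B(\lambda)^{-1},\qquad\mathbf D=D\langle\Phi\rangle,\qquad\tilde R=\mathbf DR\mathbf D^\top,\qquad\delta=\|\mathrm{off}(\tilde R)\|.$$
Note that $\tilde R=\tilde B\langle\Phi\rangle\Sigma\tilde B\langle\Phi\rangle^\top$. By Lemma B.1, $\mathbf D$ and $\mathbf D^{-1}$ are bounded uniformly in $\tilde B$. Since the distance is bounded on $\mathcal B$, we may assume that $\delta$ is small.

*Step 1: the matrix $\mathbf D$ respects the groups.* Define $P_g=\mathbf D^{-1}\bar\Pi_g\mathbf D$. Each block of $P_g$ is a convergent power series in $\Phi^\top$, and hence a polynomial in $\Phi^\top$. Moreover,
$$P_gR-RP_g^\top=\mathbf D^{-1}(\bar\Pi_g\tilde R-\tilde R\bar\Pi_g)(\mathbf D^{-1})^\top=O(\delta).$$
By Assumptions 3 and 4.2, the linear map $P\mapsto PR-RP^\top$ has kernel $\mathrm{span}\{\bar\Pi_h\}$. Its domain is finite-dimensional, so
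$$P_g=\sum_hc_{gh}\bar\Pi_h+O(\delta).$$

Since $P_g^2=P_g$, each $c_{gh}$ is within $O(\delta)$ of $0$ or $1$; round it accordingly. Since $\sum_gP_g=I$, each column of the rounded $G\times G$ matrix contains exactly one 1. Since $\|P_g\|\ge1$, each row contains at least one. The rounded matrix therefore represents a permutation $\pi$.

Now $\bar\Pi_g\mathbf D=\mathbf DP_g=\mathbf D\bar\Pi_{\pi(g)}+O(\delta)$. Consequently,
$$\bar\Pi_g\mathbf D\bar\Pi_h=O(\delta)\qquad\text{for }h\ne\pi(g). \tag{A.1}$$

*Step 2: from $\Phi$ to all $\lambda$.* For $h\ne\pi(g)$, consider
$$N(\lambda)=\Pi_g\tilde B(\lambda)\,\mathrm{adj}B(\lambda)\,\Pi_h=\det B(\lambda)\cdot\Pi_gD(\lambda)\Pi_h .$$
This is a matrix polynomial of degree at most $q+q(d-1)=qd$. By (A.1), $N\langle\Phi\rangle=O(\delta)$. Each block of $N\langle\Phi\rangle$ is a linear combination of $I,\Phi^\top,\dots,(\Phi^\top)^{qd}$, so Assumption 4.1 makes every coefficient of $N$ of order $\delta$. Dividing by $\det B(\lambda)$ and using Lemma B.1 gives
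$$\max_{|\lambda|\le1+c_0}\|\Pi_gD(\lambda)\Pi_h\|\le C\delta\qquad\text{for }h\ne\pi(g). \tag{A.2}$$
This proves part 2.

On a regular set, $I,\Phi,\dots,\Phi^{k-1}$ is a continuously varying basis for the polynomials in $\Phi$. The kernel in Step 1 has constant dimension. The singular values used in both steps are thus bounded away from zero, and $C$ is uniform.

For part 1, suppose $\mathcal E=0$. By (A.2), $D$ has one nonzero block in each block row and block column. These blocks are square because $D$ is invertible. Also $D(0)D(0)^\top=\tilde B_0\Omega\tilde B_0^\top=I$. Conversely, a block diagonal $D$ makes $\tilde R$ block diagonal, and an orthogonal $D(0)$ gives $\tilde B_0\Omega\tilde B_0^\top=I$. ∎

**Proof of Corollary 2.1.** Let $\tilde B=DB$ as in Theorem 2.1.

(1) The alternative impact matrix is $\omega D_0^\top$, with $D_0$ orthogonal and block diagonal. Hence $\omega\Pi_g\omega^\top$ is unchanged, and a column belonging to a single-equation group changes at most in sign. The contribution of group $g$ to $\Sigma$ is
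$$B\langle\Phi\rangle^{-1}\bar\Pi_gR\bar\Pi_g(B\langle\Phi\rangle^{-1})^\top .$$
It is unchanged because $D\langle\Phi\rangle$ commutes with $\bar\Pi_g$.

(2) For an adapted $L^1$-bounded process, let $\zeta_t=\sum_jB_jE_t\xi_{t+j}-\epsilon_t$. By the identity leading to (2.4), group $g$ is satisfied exactly when $\Pi_g\zeta_t=0$ for all $t$. Since $E_t\epsilon_{t+a}=0$ for $a\ge1$,
$$\sum_j\tilde B_jE_t\xi_{t+j}-D_0\epsilon_t=\sum_{a\ge0}D_aE_t\zeta_{t+a}.$$
The series converges in $L^1$ by Lemma B.1. As $D$ is block diagonal, the original group-$g$ equations imply the alternative ones, with shocks $D_0\epsilon_t$. Applying the same argument to $D^{-1}$ gives the converse.

(3) Row $i$ of $\tilde B$ is $D_{ii}$ times row $i$ of $B$. By Bézout's identity, a polynomial combination of the entries of the latter row equals 1. Hence $D_{ii}$ is a polynomial. By symmetry, so is $1/D_{ii}$. Thus $D_{ii}$ is constant, and it equals $\pm1$ because $D(0)$ is orthogonal. ∎

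**Proof of Proposition 2.3.** Any candidate has $\tilde B_0=OB_0$ with $O$ orthogonal. Autonomy of the candidate means
$$(O\otimes I)R=\mathrm{diag}(\tilde R_1,\dots,\tilde R_d)(O\otimes I),$$
that is, $O_{jl}(R_l-\tilde R_j)=0$ for all $j,l$.

Suppose $R_i$ differs from every other block, and choose $j$ with $O_{ji}\ne0$. Then $\tilde R_j=R_i$, so $O_{jl}=0$ for $l\ne i$. Column $j$ of the candidate impact matrix is therefore $\pm\omega e_i$.

If instead $R_i=R_j$, a rotation by $\pi/4$ in coordinates $i,j$ preserves autonomy. No column of the resulting impact matrix equals $\pm\omega e_i$. ∎

**Proof of Theorem 3.1.** (1) Use the notation of Lemma B.2. That lemma and the Cauchy–Schwarz inequality give
$$\hat\Sigma-\Sigma=\frac3{2n}\sum_\ell\tilde y_\ell\tilde y_\ell^\top-V+O_P(w^{1/2}). \tag{A.3}$$
By Chebyshev's inequality conditional on $\mathcal G_\tau$, the leading difference is $O_P(n^{-1/2})$. The other bounds are in the lemma.

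(2) By part 1, the estimated and true discrepancies differ by $O_P(\delta_T)$, uniformly over $\mathcal B$. The true discrepancy vanishes at $B$, so it is $O_P(\delta_T)$ at $\hat B$. Now apply Theorem 2.1.2.

(3) Label the groups correctly, and let $\hat D$ be the block diagonal part of $\hat BB^{-1}$. By (A.2), on the disc $|\lambda|\le1+c_0$ both $\hat D$ and its inverse are $O_P(1)$, and
$$B^\sharp:=\hat D^{-1}\hat B=B+O_P(\delta_T).$$
Cauchy's estimate gives $\|B_j^\sharp-B_j\|\le O_P(\delta_T)(1+c_0)^{-j}$, uniformly in $j$. Also, $\hat D(0)$ is within $O_P(\delta_T)$ of an orthogonal matrix.

As in Corollary 2.1.2, the retained estimated equations may be written with $B^\sharp$. For a stable VAR with coefficients $(A^\dagger,\omega^\dagger)$, put $X=A^\dagger-\hat A$. The retained equations of group $g$ become
$$\Pi_g\sum_{j\ge0}B_j^\sharp X(\Phi^\dagger)^j=0,\qquad\Pi_g\Big[B_0^\sharp+\sum_{j\ge1}B_j^\sharp X(\Phi^\dagger)^{j-1}J^\top\Big]\omega^\dagger=\Pi_g\hat D(0)^{-1}.$$
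Append the replacement equations to each system.

Near $A^*$, the first system is an $O_P(\delta_T)$ perturbation, in $C^1$, of the true counterfactual version of (2.2). The Jacobian of the latter at $A^*$ is $B^*\langle\Phi^*\rangle$, where $B^*$ is the counterfactual forward polynomial. It is invertible by determinacy. The inverse function theorem therefore gives a solution $A^\dagger=A^*+O_P(\delta_T)$.

The second system is linear in $\omega^\dagger$. Its coefficient matrix is $B_0^*+O_P(\delta_T)$, and its right side is orthogonal up to $O_P(\delta_T)$. Hence $\omega^\dagger\omega^{\dagger\top}=\Omega^*+O_P(\delta_T)$. ∎

**Proof of Theorem 3.2.** Here $nw\to0$. Condition on $\mathcal G_\tau$. By Lemma B.2, the fourth moments of $\tilde y_\ell$ converge to those of its Gaussian limit, and its eighth moments are bounded. Lyapunov's central limit theorem and (A.3) give $\sqrt n(\hat\Sigma-\Sigma)\to_DZ$, where $Z$ is a centred symmetric Gaussian matrix with
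$$\mathrm{Cov}(Z_{ab},Z_{a'b'})=V_{aa'}V_{bb'}+V_{ab'}V_{ba'}.$$

Under Assumption 3, $\sqrt nf(B)$ converges to the corresponding entries of $B\langle\Phi\rangle ZB\langle\Phi\rangle^\top$, because $\sqrt n(\hat\Phi-\Phi)\to_P0$. The matrix $\Lambda$ estimates their covariance consistently. That covariance is nonsingular, since $V\succeq3\Omega\otimes H^{-1}$ and $B\langle\Phi\rangle$ is invertible. Thus $Q(B)\to_D\chi^2_\nu$. The other inequality defining $\mathcal S$ holds at the truth with probability tending to one, by Theorem 3.1.1. This proves part 1 and the level claim in part 3.

Next, $\|\Lambda\|=O_P(1)$ uniformly over $\mathcal B$. Therefore, with or without Assumption 3,
$$\sup_{(\tilde A,\tilde B)\in\mathcal S}\big\{\|\tilde A-A\|+\mathcal E(\tilde B;A,\Omega,\Sigma)\big\}=O_P(n^{-1/2}).$$
Part 2 follows from Theorem 2.1.2. Under the alternative in part 3, the expression in braces has a positive minimum on the compact set $\mathcal M$, which gives the power claim. ∎

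**Proof of Theorem 3.3.** *Construction.* By Proposition 2.2, choose a stable $A^0$ whose $\Phi$ has distinct eigenvalues, and a positive definite block diagonal $R^0$, such that Assumption 4 holds.

Let $\mathcal K$ be a closed Frobenius ball of radius $r$ about $A^0$. Take $r$ so small that $\mathcal K\times\{R^0\}$ is regular and all companion matrices from $\mathcal K$ are strict contractions in one norm. Let $\mathcal N=\mathcal K\times\{R^0\}$. Rescale $R^0$ so that $4\,\mathrm{tr}(R^0)/r^2\le0.01$. Let $\chi$ be a Lipschitz function equal to one on the ball of radius $r/2$ and to zero outside $\mathcal K$.

Put $\theta=c_2T^{-1/8}$. For $\iota\in\{0,1\}$, let $O^\iota(u)$ rotate two coordinates from different groups through the angle
$$\iota\,\theta\,(1-|u-\tau|/\theta^2)_+ .$$
This angle is $1/2$-Hölder with constant one. Write $M^\iota=O^{\iota\top}\otimes I_k$. Model $\iota$ has standard Gaussian shocks, $z_0=e_1$, and
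$$B(\lambda;u)=O^\iota(u),\qquad d\,v(A)=\chi(A)M^\iota(R^0)^{1/2}dW,\qquad A(0)=A^0,$$
with $A_t=A(\tau_t)$ and $\omega_t=\omega(\tau_t)$. Then $\Omega=I$ and $R=\chi(A)^2R^0$. Assumptions 1–3 hold with constants independent of $T$.

Define $Y^\iota$ by the same equation without $\chi$. By Doob's inequality, with probability at least $0.99$ it stays within $r/2$ of $A^0$ on $[0,1]$. On that event $A=Y^\iota$ and $(A,R)\in\mathcal N$.

For a random path $Y$, let $\mathsf Q(Y)$ be the law of the VAR with $N(0,I)$ errors whose coefficient at date $t$ is the projection of $Y(\tau_t)$ onto $\mathcal K$. The data law under model $\iota$ is within $0.01$ of $\mathsf Q(Y^\iota)$ in total variation.

These VARs satisfy $E\|z_t\|^2\le C$, and projection is 1-Lipschitz. For any coupled paths $Y$ and $Y'$, the chain rule and convexity of the Kullback–Leibler divergence therefore give
$$\mathrm{KL}(\mathsf Q(Y)\,\|\,\mathsf Q(Y'))\le C\sum_{t\le T}E\|Y(\tau_t)-Y'(\tau_t)\|^2. \tag{A.4}$$

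*An intermediate path.* Divide time into cells of length $s=c_1T^{-1/2}$. On cell $j$, decompose $W$ into its increment $\Delta W_j$ and an independent Brownian bridge $\beta_j$. Let $M_j=M^1(js)$. Starting from $A^0$, define $\bar Y$ on cell $j$ by
$$v(\bar Y(u)-\bar Y(js))=\frac{u-js}{s}M_j(R^0)^{1/2}\Delta W_j+(R^0)^{1/2}\beta_j(u).$$
The path $Y^0$ has the same form with $M_j=I$. The two differ only through $O(\theta^2/s)$ Gaussian increments, whose covariances have relative difference $O(\theta)$. Hence
$$\mathrm{KL}(\mathsf Q(\bar Y)\,\|\,\mathsf Q(Y^0))\le C\theta^4/s=Cc_2^4/c_1 .$$

For $u$ in cell $j$, writing $j(u')$ for the cell containing $u'$,
$$v(Y^1(u)-\bar Y(u))=\int_0^u\big(M^1(u')-M_{j(u')}\big)(R^0)^{1/2}dW(u')+(M_j-I)(R^0)^{1/2}\beta_j(u).$$
The integrand is $O(s/\theta)$ on an interval of length $O(\theta^2)$ and zero elsewhere. The integral thus has variance $O(s^2)$. The bridge term has variance $O(\theta^2s)$, and it is nonzero at $O(T\theta^2)$ dates. By (A.4),
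$$\mathrm{KL}(\mathsf Q(\bar Y)\,\|\,\mathsf Q(Y^1))\le C(Ts^2+T\theta^4s)=C(c_1^2+c_1c_2^4).$$
Choose $c_1$ small and then $c_2$ small. By Pinsker's inequality, the two data laws are then within $0.2$ in total variation.

*Separation.* At date $\tau$, the true polynomials are $I$ and $O=O^1(\tau)$. Suppose an estimate is within distance $\gamma\theta$ of both. Then $\hat B_0$ and $\hat B_0O^\top$ are nearly orthogonal. Each is within $C\gamma\theta$ of a matrix having one nonzero block in each block row and column. For large $T$ the two patterns coincide, because $O\to I$.

It follows that $O$ is within $C\gamma\theta$ of a block diagonal matrix. For small $\gamma$ this is impossible, since $O$ has an off-block entry of size $\sin\theta$.

The two probabilities of an error of at least $\gamma\theta$ therefore sum to at least $0.8$. One of them is at least $0.4$, and imposing $(A,R)\in\mathcal N$ costs at most $0.01$. ∎

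## Appendix B: Preliminary Lemmas

**Lemma B.1.** *There are $c_0>0$, $C$ and $\varrho<1$ with the following properties.*

1. *For $B\in\mathcal B$, $\|B(\lambda)^{-1}\|\le2L$ whenever $|\lambda|\le1+c_0$. The coefficients $\Xi_j$ of $B^{-1}$ are Lipschitz in $B$ and satisfy $\|\Xi_j\|\le C\varrho^j$.*
2. *For $A\in\mathcal K$, $\|(\Phi^\circ)^j\|\le C\varrho^j$ and $\|\Phi^j\|\le C$.*

**Proof.** The polynomials in $\mathcal B$ are uniformly Lipschitz on $|\lambda|\le2$, so a Neumann series extends the bound on the inverse to a slightly larger disc. Cauchy's formula and the identity $B^{-1}-\tilde B^{-1}=B^{-1}(\tilde B-B)\tilde B^{-1}$ give the claims about $\Xi_j$.

By compactness, the companion matrices have uniformly bounded resolvents on a circle of radius $\varrho<1$ enclosing all their eigenvalues. Cauchy's formula then bounds their powers. The intercept contributes a geometric sum to $\Phi^j$. ∎

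Let $H$ be the stationary value of $Ez_tz_t^\top$ when the parameters are held at their date-$\tau$ values. It is positive definite, and uniformly so by compactness. Put $V=\Sigma+3\Omega\otimes H^{-1}$.

**Lemma B.2.** *Let Assumptions 1 and 2 and (2.5) hold, with $n\le T^{1/4}$. Then*
$$\|\hat A-A\|+\|\hat\Omega-\Omega\|+\|\hat H-H\|=O_P(w^{1/2}).$$
*Moreover, there are vectors $\tilde y_1,\dots,\tilde y_n$ with*
$$n^{-1}\sum_\ell\|y_\ell-\tilde y_\ell\|^2=O_P(w).$$
*Given $\mathcal G_\tau$, they are i.i.d. with bounded eighth moments, satisfy $E\tilde y_\ell\tilde y_\ell^\top=\frac23V+O(1/m)$, and converge in distribution to $N(0,\frac23V)$. The $O_P$ bounds depend only on the constants in the assumptions.*

**Proof.** Write $\|\cdot\|_r$ for the $L^r$ norm conditional on $\mathcal G_\infty$. Unindexed parameters are evaluated at $\tau$.

*Step 1: freezing the parameters.* Choose $j_0$ with $\|(\Phi^\circ)^{j_0}\|\le1/4$ on $\mathcal K$. By the Burkholder–Davis–Gundy inequality and a union bound, with probability $1-O(1/T)$ the oscillation of $A(\cdot)$ over every $j_0$ consecutive dates is at most $T^{-1/4}$. We work on this $\mathcal G_\infty$-measurable event. For large $T$, every product of $j_0$ successive companion matrices then has norm at most $1/2$. Hence $\|z_t\|_8\le C$.

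Put
$$\Delta=m^{-1/2}+\sup_{\tau\le u\le\tau+3w}\big(\|A(u)-A\|+\|\omega(u)-\omega\|\big).$$
Assumption 1 and Kolmogorov's continuity inequality give $\Delta=O_P(w^{1/2})$.

Let $t_\ell$ be the date just before the $\ell$th pair of blocks. On that pair, define
$$\tilde z_t=\Phi\tilde z_{t-1}+J^\top\omega\epsilon_t,\qquad\tilde z_{t_\ell}=e_1 .$$
The difference $z_t-\tilde z_t$ has first coordinate zero. It obeys the frozen recursion with forcing term $J^\top\{(A_t-A)z_{t-1}+(\omega_t-\omega)\epsilon_t\}$. Therefore
$$\|z_t-\tilde z_t\|_8\le C(\Delta+\varrho^{t-t_\ell}). \tag{B.1}$$

*Step 2: block averages.* The conditional mean of $\tilde z_t\tilde z_t^\top$ is $H+O(\varrho^{t-t_\ell})$. Replacing $\epsilon_{t-i}$ by an independent copy changes $\tilde z_t\tilde z_t^\top$ by $O(\varrho^i)$ in $L^4$. Decompose the centred product into martingale differences indexed by $t-i$, apply Burkholder's inequality for each $i$, and sum over $i$. Together with (B.1), this gives, for any $\mathcal G_\infty$-measurable matrices $a_t$ on a block,
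$$\Big\|\frac1m\sum_ta_t(z_{t-1}z_{t-1}^\top-H)\Big\|_4\le C\Delta\max_t\|a_t\|. \tag{B.2}$$

On block $j$, define
$$N_j=m^{-1/2}\sum_t\omega_t\epsilon_tz_{t-1}^\top,\qquad\tilde N_j=m^{-1/2}\sum_t\omega\epsilon_t\tilde z_{t-1}^\top .$$
Burkholder's inequality and (B.1) give
$$\|\tilde N_j\|_8\le C,\qquad\|N_j-\tilde N_j\|_4\le C\Delta. \tag{B.3}$$

Let $\mathcal D$ be the event that $\|\hat H_j-H\|\le\lambda_{\min}(H)/2$ for every $j$. By (B.2), its complement has conditional probability at most $Cn\Delta^4=O_P(n^3/T)=o_P(1)$.

*Step 3: least squares.* Let $\bar A_j$ be the average of $A_t$ over block $j$, and let $o_j$ be the maximum of $\|A_t-\bar A_j\|$ there. Then $Eo_j^2\le C/m$. Since $\sum_t(A_t-\bar A_j)=0$, on $\mathcal D$ we have
$$\hat A_j-\bar A_j=\Big[\frac1m\sum_t(A_t-\bar A_j)(z_{t-1}z_{t-1}^\top-H)+m^{-1/2}N_j\Big]\hat H_j^{-1}.$$
Define $U_j=\hat A_j-\bar A_j-m^{-1/2}\tilde N_jH^{-1}$. By (B.2), (B.3) and Hölder's inequality,
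$$\|U_j1_{\mathcal D}\|_2\le C\Delta(o_j+m^{-1/2}).$$
Consequently,
$$\frac mn\sum_j\|U_j\|^2=O_P(w). \tag{B.4}$$

The same bounds give $\|(\hat A_j-A)1_{\mathcal D}\|_2\le C\Delta$. With $\xi_t=x_t-Az_{t-1}$, we also have $\|\xi_t-\omega\epsilon_t\|_8\le C\Delta$ and
$$\hat\Omega_j=\frac1m\sum_t\xi_t\xi_t^\top-(\hat A_j-A)\hat H_j(\hat A_j-A)^\top .$$
Hence $\|(\hat\Omega_j-\Omega)1_{\mathcal D}\|_1\le C\Delta$. Averaging over blocks, and using (B.2) for $\hat H$, proves the first claim.

*Step 4: the drift component.* Let $K_\ell$ equal $\min(i,2m-i)/m$ on $(\tau_{t_\ell+i},\tau_{t_\ell+i+1}]$ for $1\le i\le2m-1$, and zero elsewhere. Then
$$\bar A_{2\ell}-\bar A_{2\ell-1}=\int K_\ell\,dA+O(1/T),\qquad\int K_\ell^2\,du=\frac{2m^2+1}{3mT}.$$
Define
$$\tilde y_\ell=\sqrt{T/m}\,\Big[\sigma(\tau)\int K_\ell\,dW+m^{-1/2}\,v\big((\tilde N_{2\ell}-\tilde N_{2\ell-1})H^{-1}\big)\Big].$$
After scaling by $\sqrt{T/m}$, the term involving $\mu$ is $O(\sqrt{m/T})=O(w^{1/2})$. By the Itô isometry, replacing $\sigma(u)$ by $\sigma(\tau)$ has mean square error $O(w)$. With (B.4), this gives the asserted approximation to $y_\ell$.

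Given $\mathcal G_\tau$, the $\tilde y_\ell$ are the same function of disjoint sets of Brownian increments and shocks, so they are i.i.d. The two terms in $\tilde y_\ell$ are independent. The first is Gaussian with covariance $\frac23\Sigma+O(m^{-2})$. Since $T/m^2=1+O(1/m)$, the second has covariance $2\Omega\otimes H^{-1}+O(1/m)$.

The second term has bounded eighth moments by (B.3). It is a martingale sum that satisfies Lyapunov's condition, and its conditional variance converges by the argument of Step 2 applied to $\tilde z_t$. The martingale central limit theorem completes the proof. ∎

## References

Al-Sadoon, M. M. and Zwiernik, P. (2019). The identification problem for linear rational expectations models. arXiv:1908.09617.

Amir-Ahmadi, P., Mlikota, M. and Stevanović, D. (2025). Origins and nature of macroeconomic instability in vector autoregressions. arXiv:2512.20152.

Anderson, M., Fu, G.-S., Phlypo, R. and Adalı, T. (2014). Independent vector analysis: identification conditions and performance bounds. *IEEE Transactions on Signal Processing* 62.

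Bacchiocchi, E. and Kitagawa, T. (2024). SVARs with breaks: identification and inference. arXiv:2405.04973.

Benati, L. and Surico, P. (2009). VAR analysis and the Great Moderation. *American Economic Review* 99.

Beyer, A. and Farmer, R. E. A. (2003). Identifying the monetary transmission mechanism using structural breaks. Working paper, European Central Bank.

Chan, J. C. C. (2023). Large hybrid time-varying parameter VARs. *Journal of Business & Economic Statistics* 41.

Cogley, T. and Sargent, T. J. (2005). Drifts and volatilities: monetary policies and outcomes in the post WWII US. *Review of Economic Dynamics* 8.

Haavelmo, T. (1944). The probability approach in econometrics. *Econometrica* 12, supplement.

Huang, B., Zhang, K., Zhang, J., Ramsey, J., Sanchez-Romero, R., Glymour, C. and Schölkopf, B. (2020). Causal discovery from heterogeneous/nonstationary data. *Journal of Machine Learning Research* 21.

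Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. *Stochastic Processes and their Applications* 119.

Lahat, D. and Jutten, C. (2019). Joint independent subspace analysis: uniqueness and identifiability. *IEEE Transactions on Signal Processing* 67.

Lanne, M., Meitz, M. and Saikkonen, P. (2017). Identification and estimation of non-Gaussian structural vector autoregressions. *Journal of Econometrics* 196.

Lewis, D. J. (2021). Identifying shocks via time-varying volatility. *Review of Economic Studies* 88.

Lucas, R. E. (1976). Econometric policy evaluation: a critique. *Carnegie-Rochester Conference Series on Public Policy* 1.

Maehara, T. and Murota, K. (2011). Algorithm for error-controlled simultaneous block-diagonalization of matrices. *SIAM Journal on Matrix Analysis and Applications* 32.

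Magnusson, L. M. and Mavroeidis, S. (2014). Identification using stability restrictions. *Econometrica* 82.

McKay, A. and Wolf, C. K. (2023). What can time-series regressions tell us about policy counterfactuals? *Econometrica* 91.

Munk, A. and Schmidt-Hieber, J. (2010). Lower bounds for volatility estimation in microstructure noise models. *IMS Collections* 6.

Onatski, A. (2006). Winding number criterion for existence and uniqueness of equilibrium in linear rational expectations models. *Journal of Economic Dynamics and Control* 30.

Primiceri, G. E. (2005). Time varying structural vector autoregressions and monetary policy. *Review of Economic Studies* 72.

Rigobon, R. (2003). Identification through heteroskedasticity. *Review of Economics and Statistics* 85.

Sargent, T. J. (1976). The observational equivalence of natural and unnatural rate theories of macroeconomics. *Journal of Political Economy* 84.

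Stock, J. H. and Wright, J. H. (2000). GMM with weak identification. *Econometrica* 68.

Yan, Y., Gao, J. and Peng, B. (2021). On time-varying VAR models: estimation, testing and impulse response analysis. arXiv:2111.00450.
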